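\documentclass[journal,12pt,onecolumn,draftclsnofoot,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{restatedthm}{\restatedname}
\newcommand{\restatedname}{}
\newenvironment{restatement}[1]{\renewcommand{\restatedname}{#1}\begin{restatedthm}}{\end{restatedthm}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PiP}{\Pi_2^{\mathrm P}}
\newcommand{\PS}{\mathrm{PSPACE}}
\newcommand{\DIAM}{\mathrm{DIAM}}
\newcommand{\GAP}{\mathrm{GapDIAM}_\varepsilon}

\title{PSPACE-Completeness of the Diameter Problem for Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a set of permutations and an integer $k$ in binary, the diameter problem asks whether every element of the generated group is a product of at most $k$ generators. The problem has been known to be NP-hard since 1981, and Lohrey and Rosowski conjectured that it is PSPACE-complete. We prove the conjecture, whether or not inverse generators are allowed. Hardness holds already for two generators, and also for direct products of dihedral groups. Both restrictions are sharp: one generator gives a problem in P, and abelian groups give a problem in $\PiP$. In both cases, hardness persists under an additive gap of $k^{1-\varepsilon}$. The proof uses extensions of signed permutation groups, and one step resembles a fiber-extension argument for the covering radius of linear codes.
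\end{abstract}

\section{Introduction}

The diameter of a finite group $G$ with respect to a generating set $S$ is the least $k$ such that every element of $G$ is a product of at most $k$ generators. For a permutation puzzle, it is the number of moves needed from the worst position. If $G$ is the syndrome space of a binary linear code and $S$ consists of the columns of a parity-check matrix, it is the covering radius of the code.

The condition ``every element has a short word'' suggests the class $\PiP$, and this is the right class when $k$ is given in unary. However, a group of permutations of $n$ points can have diameter superpolynomial in $n$, so computing the diameter corresponds to a threshold $k$ given in binary. A word of length $k$ is then too long to serve as a certificate. We show that this difficulty is real: the problem is PSPACE-complete.

\subsection{Related Work}

Even and Goldreich~\cite{EG} proved NP-hardness of two problems for permutation groups: finding the length of a given element, and finding the diameter. Jerrum~\cite{Jerrum} showed that the first is PSPACE-complete for binary thresholds, even with two generators. This does not settle the second, because an element whose length is hard to compute need not be a longest element.

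Lohrey and Rosowski~\cite{LR} proved that the diameter problem is $\PiP$-complete for unary thresholds, and also for binary thresholds if the group is abelian. They left the general binary case open and conjectured that it is PSPACE-complete. To our knowledge, $\PiP$-hardness was the strongest lower bound available.

For codes, $\PiP$-completeness of the covering radius is due to McLoughlin~\cite{McL}, and its approximability was studied by Guruswami, Micciancio, and Regev~\cite{GMR}. Battaglioni and Marinelli~\cite{BM} extended $\PiP$-completeness to parity-check matrices with row and column weights at most three. Their main tool is a fiber-extension lemma. If the fibers of an extension are controlled by an inner and an outer code with the same covering radius, then their contribution to the covering radius is known exactly. Our Lemma~\ref{lem:fiber} is similar in spirit.

We also use three older ideas. Word metrics on virtually abelian groups stay within bounded distance of a norm~\cite{Burago}, whose unit ball is spanned by the mean displacements of cycles~\cite{Fritz}. We prove the quantitative statement that we need. Space-bounded computations can be made reversible~\cite{Bennett,LMT}. Finally, spacing many generators irregularly along one cycle is the device behind the two-generator embeddings of Neumann and Neumann~\cite{NN}.

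\subsection{Main Results and Contributions}

We write $\DIAM^+$ for the problem in which words use only the given generators, and $\DIAM$ for the problem in which their inverses are allowed too. Thresholds are always in binary.

\begin{theorem}[Classification]\label{thm:main}
The following statements hold for both $\DIAM$ and $\DIAM^+$.
\begin{enumerate}
\item[(i)] The problem is in P for one generator, and in $\PiP$ for abelian groups.
\item[(ii)] It is PSPACE-complete for groups isomorphic to direct products of dihedral groups.
\item[(iii)] It is PSPACE-complete for two generators.
\end{enumerate}
\end{theorem}

Part~(i) is known and elementary. We include it to locate the thresholds. The groups in part~(ii) are metabelian, so the $\PiP$ upper bound cannot be extended even to derived length two unless $\PiP=\PS$.

\begin{theorem}[Additive gap]\label{thm:gap}
Fix $0<\varepsilon<1$. For each of the classes in Theorem~\ref{thm:main}(ii) and~(iii), it is PSPACE-hard to distinguish diameter at most $k$ from diameter greater than $k+k^{1-\varepsilon}$.
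\end{theorem}

Our groups are extensions of a group of signed permutations by a very large abelian fiber. A word moves through the fiber at a speed that depends on the signed permutations it visits. We bound the set of reachable displacements from inside by a box and from outside by a cross-polytope. These two bodies play the roles of the inner and outer codes of~\cite{BM}. When the corners of the box lie on the boundary of the cross-polytope, they have the same covering radius for the relevant lattice. The diameter is therefore determined, up to a controlled error, by the greatest speed that can be sustained forever.

We then choose generators for which a prescribed speed can be sustained exactly when a given reversible program runs forever. To reach two generators, we replace each register of the program by a cycle, and let the position along the cycles select the instruction.

\subsection{Paper Organization}

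Section~\ref{sec:prelim} defines the problems, and Section~\ref{sec:easy} proves Theorem~\ref{thm:main}(i). Section~\ref{sec:fiber} develops the fiber-extension tools. Section~\ref{sec:dihedral} introduces the source problem and treats products of dihedral groups. Section~\ref{sec:two} treats two generators, and Section~\ref{sec:concl} lists open questions.

\section{Problem Formulation}\label{sec:prelim}

\subsection{Notation}

We write $e_i$ for the $i$th unit vector and $\Z_R$ for the integers modulo $R$. The dihedral group of order $2m$ is $D_m$. For a subset $S$ of a group, let $S^\pm=S\cup S^{-1}$. If $S$ generates a finite group $G$, then $\diam^+(G,S)$ is the least $k$ such that every element of $G$ is a product of at most $k$ elements of $S$. We set
\[
\diam(G,S)=\diam^+(G,S^\pm)\le\diam^+(G,S).
\]

\subsection{Problem Definitions}

An instance consists of a set $S$ of permutations of $\{1,\ldots,n\}$, each given by its list of values, and an integer $k$ in binary. With $G=\langle S\rangle$, the problem $\DIAM$ asks whether $\diam(G,S)\le k$, and $\DIAM^+$ asks whether $\diam^+(G,S)\le k$.

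Both problems are in PSPACE. A word can be guessed one letter at a time while only its value and its length are stored. By Savitch's theorem, both membership in $G$ and the existence of a word of length at most $k$ can thus be decided in polynomial space. It remains to run through all permutations.

\subsection{Gap Version}

An instance of $\GAP$ is a YES instance if $\diam^+(G,S)\le k$, and a NO instance if $\diam(G,S)>k+k^{1-\varepsilon}$. An algorithm for either $\DIAM$ or $\DIAM^+$ solves this promise problem. It therefore suffices to prove hardness of $\GAP$.

\section{Cases in P and in $\PiP$}\label{sec:easy}

\begin{restatement}{Theorem~\ref{thm:main}(i)}
$\DIAM$ and $\DIAM^+$ are in P for one generator, and in $\PiP$ for abelian groups.
\end{restatement}

\begin{IEEEproof}
The order $N$ of a single generator is the least common multiple of its cycle lengths. The two diameters are $\lfloor N/2\rfloor$ and $N-1$.

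In an abelian group, the value of a word depends only on how often each letter occurs. The question is whether, for all exponents $0\le c_s<n!$, there are integers $c'_s$ with $\sum_s|c'_s|\le k$ and $\prod_s s^{c_s}=\prod_s s^{c'_s}$. For $\DIAM^+$ we also require $c'_s\ge0$. The last equality can be tested by repeated squaring.
\end{IEEEproof}

\section{Fiber Extensions with Controlled Additive Error}\label{sec:fiber}

\subsection{Tapes, Steps, and Gains}

Let $K=2^d d!$ be the number of signed permutation matrices of order $d$. For such a matrix $h$ and $t\in\Z^d$, let $(t,h)$ be the affine map $z\mapsto t+hz$. Thus
\[
(t,h)(t',h')=(t+ht',hh').
\]
We identify $t$ with the translation $(t,I)$.

Let $S$ be a finite set of such maps. Let $\Gamma$ be the group they generate, and let $H$ be the group of linear parts of $\Gamma$. We call the $d$ coordinates \emph{cells}. Ignoring signs, $H$ permutes the cells, and \emph{orbit} refers to this action. We write each $s\in S^\pm$ as $s=(v_s,\sigma_s^{-1})$, and put $w_S=\max_{s\in S}\|v_s\|_1$.

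A \emph{tape} is a vector $x\in\{\pm1\}^d$. An \emph{$s$-step} leads from $x$ to $\sigma_sx$ and has \emph{gain} $\langle x,v_s\rangle$. The summand $x_i(v_s)_i$ is the gain collected in cell $i$. A step is \emph{exact} if its gain is $\|v_s\|_1$, that is, if $x$ has the signs of $v_s$ on the support of $v_s$.

\begin{example}
Let $d=3$, let $v_s=(1,-1,0)$, and let $\sigma_s$ negate the third cell. The exact $s$-steps carry out the instruction ``if $x_1=+1$ and $x_2=-1$, negate $x_3$.'' The generator can also be applied when the test fails, but it then gains less.
\end{example}

A word $s_1\cdots s_L$ and an initial tape $x$ determine a walk. If the word has value $(t,h)$, then $t=\sum_j\sigma_{s_1}^{-1}\cdots\sigma_{s_{j-1}}^{-1}v_{s_j}$. Since the matrices $\sigma_s$ are orthogonal and preserve orbits, the walk ends at $h^{-1}x$, and
\begin{equation}\label{eq:gain}
\text{the gain it collects in an orbit $O$ is }\sum_{i\in O}x_it_i .
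\end{equation}
In particular, its total gain is $\langle x,t\rangle$.

A \emph{cycle} is a nonempty closed walk with no other repetition of a tape, so its length is at most $2^d$. Its \emph{mean gain} is its total gain divided by its length. Every closed walk splits into cycles. Every walk splits into cycles and a path of fewer than $2^d$ steps.

The next lemma allows us to disregard inverse generators.

\begin{lemma}\label{lem:mirror}
Let $S_0\subseteq S$, and suppose that there is a cell $\mu$ such that every exact step over $S_0$ begins and ends with $x_\mu=+1$. For every cycle of exact steps over $S_0^\pm$, there is a cycle of exact steps over $S_0$ with the same length and gain.
\end{lemma}

\begin{IEEEproof}
We have $v_{s^{-1}}=-\sigma_sv_s$. Hence the $s^{-1}$-step from $\sigma_sx$ to $x$ has the same gain as the $s$-step from $-x$ to $-\sigma_sx$, and one is exact if and only if the other is. An exact inverse step thus begins and ends with $x_\mu=-1$. A cycle of exact steps therefore uses only $S_0$ or only $S_0^{-1}$. In the second case, reverse it and negate all its tapes.
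\end{IEEEproof}

\subsection{The Diameter of an Extension}

\begin{definition}[Admissible pair]\label{def:adm}
Let $q$ be a positive integer. The pair $(S,q)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $H$ contains every diagonal matrix with diagonal entries $\pm1$, and
\item[(A2)] each translation $qe_i$ is the value of a word over $S^\pm$ of length at most $3K$.
\end{enumerate}
For an admissible pair, put $Z=q^dKw_S$ and $E=18Z^5$.
\end{definition}

Let $m=(m_1,\ldots,m_d)$ be constant on orbits, with each $m_i>2$ a multiple of $2q$. The translations in $\bigoplus_i m_i\Z$ form a normal subgroup of $\Gamma$. Let $G_m$ be the quotient. It is an extension of $H$ by a finite abelian fiber. We use the letter $S$ also for the image of $S$ in $G_m$.

A cycle is \emph{balanced for $m$} if the gains it collects in the orbits $O$ are proportional to the sums $\sum_{i\in O}m_i$. If there is only one orbit, every cycle is balanced.

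\begin{lemma}[Fiber extension]\label{lem:fiber}
Let $(S,q)$ be admissible, let $m$ be as above, and let $\lambda\ge1$.
\begin{enumerate}
\item[(i)] If every cycle over $S^\pm$ has mean gain at most $\lambda$, then
\[
\diam(G_m,S)\ge\frac{\|m\|_1}{2\lambda}-E.
\]
\item[(ii)] If some cycle over $S$ is balanced for $m$ and has mean gain $\lambda$, then
\[
\diam^+(G_m,S)\le\frac{\|m\|_1}{2\lambda}+E.
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) The translation $m/2$ lies in $\Gamma$ by (A2). Take a word of length $L$ over $S^\pm$ that represents it in $G_m$. In $\Gamma$, this word is a translation $t$ with $t_i\equiv m_i/2\pmod{m_i}$ for all $i$. Hence $\|t\|_1\ge\|m\|_1/2$. Start the walk at the tape formed by the signs of $t$. By~\eqref{eq:gain}, its gain is $\|t\|_1$. Splitting the walk into cycles and a path gives
\[
\|m\|_1/2\le\|t\|_1\le\lambda L+2^dw_S .
\]
The claim follows because $2^dw_S\le E$.

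(ii) Let the cycle start at $x$. Repeat its word at most $K$ times, so that the linear part becomes the identity. This gives a word $u$ over $S$ of length $L\le2^dK\le K^2$ whose value is a translation $t$.

We first find a box inside the convex hull of $Ht=\{ht:h\in H\}$. By (A1), $Ht$ contains $t'=(x_1t_1,\ldots,x_dt_d)$. Also, $H$ contains the unsigned version of each of its elements. Average $t'$ over these unsigned permutations. The result is constant on orbits and has the same orbit sums as $t'$. By~\eqref{eq:gain} and balance, it equals $\lambda Lm/\|m\|_1$. Applying all sign changes, we obtain
\begin{equation}\label{eq:box}
\prod_{i=1}^d\Bigl[-\frac{m_i}2,\frac{m_i}2\Bigr]\subseteq\frac{\|m\|_1}{2\lambda L}\operatorname{conv}(Ht).
\end{equation}

Every element of $G_m$ has a representative $g=(z,h_0)\in\Gamma$ with $|z_i|\le m_i/2$. By~\eqref{eq:box},
\[
z=\sum_{h\in H}\alpha_h\,ht,\qquad \alpha_h\ge0,\qquad \sum_{h\in H}\alpha_h=\frac{\|m\|_1}{2\lambda L}.
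\]
As $H$ is finite, each $h\in H$ is the linear part of a word $r_h$ over $S$ of length less than $K$. The word
\[
\prod_{h\in H} r_h\,u^{\lfloor\alpha_h\rfloor}\,r_h^{-1}
\]
represents the translation $z'=\sum_h\lfloor\alpha_h\rfloor ht$. The powers of $u$ contribute at most $\|m\|_1/(2\lambda)$ letters, and the conjugating words at most $2K^2$.

It remains to append a word for $g'=(z-z',h_0)\in\Gamma$, where $\|z-z'\|_1\le K\|t\|_1\le Z^3$. The group $\Gamma/q\Z^d$ has at most $q^dK$ elements. Hence $g'=(y,I)g''$, where $y\in q\Z^d$ and $g''$ is represented by a word of length at most $q^dK\le Z$. The translation part of $g''$ has norm at most $Z$, so $\|y\|_1\le2Z^3$. By (A2), $y$ is represented by a word of length at most $6KZ^3$. Outside the powers of $u$, we have therefore used at most $2K^2+Z+6KZ^3\le9Z^4$ letters.

Finally, we remove the inverse letters. Given $s\in S$, choose a word $r$ over $S$ of length less than $K$ such that $sr$ has linear part $-I$. Then $(sr)^2$ is the identity, so $s^{-1}=rsr$. This replaces an inverse letter by fewer than $2K$ letters of $S$. The additional length is now at most $18Z^5=E$.
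\end{IEEEproof}

\subsection{Transfer to Permutation Groups}

The fiber must be exponentially large, while the number of permuted points must stay polynomial. As usual, the Chinese remainder theorem reconciles these requirements.

\begin{lemma}\label{lem:perm}
The group $G_m$ acts faithfully on the collection of sets
\[
\{z\in\Z^d:z_i\equiv c\pmod r\},
\]
where $1\le i\le d$, $r$ is a maximal prime-power divisor of $m_i$, and $c\in\Z_r$.
\end{lemma}

\begin{IEEEproof}
Since $m$ is constant on orbits, $\Gamma$ permutes these sets. An element $(t,h)$ fixes all of them if and only if $h$ is diagonal and $z_i\mapsto t_i+h_{ii}z_i$ is the identity modulo $m_i$ for every $i$. As $m_i>2$, this means that $h=I$ and $m_i\mid t_i$ for every $i$.
\end{IEEEproof}

\begin{proposition}[Gap transfer]\label{prop:transfer}
Suppose that a polynomial-time algorithm maps the instances of a PSPACE-hard problem to admissible pairs $(S,q)$, positive integer vectors $p$ that are constant on orbits, and rationals $\lambda_0\ge2$ and $0<\eta\le1$. Assume the following.
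\begin{enumerate}
\item The prime-power divisors of each $qp_i$ are polynomially bounded.
\item For a YES instance, some cycle over $S$ is balanced for $p$ and has mean gain at least $\lambda_0$.
\item For a NO instance, every cycle over $S^\pm$ has mean gain at most $\lambda_0-\eta$.
\end{enumerate}
Then $\GAP$ is PSPACE-hard for the resulting pairs $(G_m,S)$, where $m$ is a multiple of $p$.
\end{proposition}

\begin{IEEEproof}
Multiply the primes $2,3,5,\ldots$ until their product $M$ satisfies
\[
M\ge\lambda_0(8E\lambda_0/\eta)^{\lceil1/\varepsilon\rceil}.
\]
The right-hand side has polynomially many bits, so only polynomially many primes, each of polynomial magnitude, are used. Set $m=2qMp$. By Lemma~\ref{lem:perm}, the generators of $G_m$ can be written in polynomial time as permutations of polynomially many points.

Let $T=\|m\|_1/(2\lambda_0)$ and $k=\lceil T\rceil+E$. Then $T\ge M/\lambda_0$, so $T^\varepsilon\ge8E\lambda_0/\eta$ and $k\le2T$. For a YES instance, Lemma~\ref{lem:fiber}(ii) gives $\diam^+(G_m,S)\le k$. For a NO instance, Lemma~\ref{lem:fiber}(i) gives
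\[
\diam(G_m,S)\ge\frac{T\lambda_0}{\lambda_0-\eta}-E\ge T+\frac{T\eta}{\lambda_0}-E .
\]
Consequently,
\[
\diam(G_m,S)-k\ge8ET^{1-\varepsilon}-2E-1\ge5T^{1-\varepsilon}>k^{1-\varepsilon}.
\]
\end{IEEEproof}

\section{PSPACE-Completeness for Products of Dihedral Groups}\label{sec:dihedral}

\subsection{The Source Problem}

A \emph{program} is a list of $\ell$ \emph{gates} acting on registers with values $\pm1$. A gate has a set of at most two \emph{control} registers and a nonempty set of \emph{instructions}. Each instruction tests the controls for one specified assignment, and negates a specified set of registers that are not controls of the gate. Different instructions of a gate test for different assignments.

To execute a gate, we carry out the instruction whose test succeeds. If there is none, the program crashes. A \emph{round} executes the gates in order. The program \emph{loops} if there is an initial assignment from which it completes infinitely many consecutive rounds.

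Identify the bits $0$ and $1$ with $+1$ and $-1$. The NOT, controlled-NOT, and Toffoli gates are gates in this sense. So is an \emph{assertion}, which has one control and one instruction that negates nothing.

\begin{lemma}\label{lem:source}
Deciding whether a program loops is PSPACE-hard, even if
\begin{enumerate}
\item[(C1)] every register is a control of some gate, and
\item[(C2)] two assertions test the same register for opposite values.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Fix a deterministic polynomial-space machine that always halts, and an input on which it takes at least one step. We first use the traversal of Lange, McKenzie, and Tapp~\cite{LMT}. Form the simple undirected graph whose vertices are the configurations within the space bound, with each configuration joined to its successor. Neighbors can be listed in polynomial time. The component of the initial configuration is a tree containing exactly one halting configuration.

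For an ordered pair $(c,c')$ of adjacent vertices, let $f(c,c')=(c',c'')$, where $c''$ follows $c$ in the cyclic lexicographic order of the neighbors of $c'$. This is a permutation of the ordered pairs. On a tree it has a single orbit, namely the walk around the tree. Encode pairs as strings in $\{0,1\}^\nu$, and let $f$ fix all other strings. Both $f$ and $f^{-1}$ are computable in polynomial time. Let $\xi_0$ be a pair starting at the initial configuration, and call a pair \emph{bad} if it starts at a rejecting configuration. The input is accepted if and only if the orbit of $\xi_0$ contains no bad pair.

We next eliminate all other orbits. For $\xi\in\{0,1\}^\nu$ and a counter $0\le j<2^{\nu+1}$, taken modulo $2^{\nu+1}$, put
\[
F(\xi,j)=\begin{cases}(f(\xi),j+1)&\text{if }j<2^\nu,\\ (f^{-1}(\xi),j+1)&\text{otherwise.}\end{cases}
\]
This is a permutation, and both $F$ and $F^{-1}$ are computable in polynomial time. Call $(\xi,j)$ \emph{legal} if $\xi$ is not bad and, in addition, $\xi=\xi_0$ whenever $j=0$. Every orbit of $F$ contains a state with $j=0$. Hence the only orbit that can consist of legal states is that of $(\xi_0,0)$. Its first components run through the $f$-orbit of $\xi_0$, and it returns to $(\xi_0,0)$ after $2^{\nu+1}$ steps. An orbit of legal states thus exists if and only if the input is accepted.

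By the compute--copy--uncompute method~\cite{Bennett}, the output of any Boolean circuit can be added modulo two to target registers by polynomially many NOT, controlled-NOT, and Toffoli gates. The method uses work registers that begin and end at zero. Take two register blocks $X,Y$, each large enough for a state, together with work registers. One round does the following.
\begin{enumerate}
\item Assert that $Y$ and all work registers are zero.
\item Compute the legality of $X$ into a work register, assert that it is one, and uncompute it.
\item Add $F(X)$ to $Y$, and then add $F^{-1}(Y)$ to $X$. This clears $X$.
\item Exchange $X$ and $Y$ by controlled-NOT gates.
\end{enumerate}
A round is completed exactly when $X$ is legal and all other registers are zero, and it then replaces $X$ by $F(X)$. Hence the program loops if and only if the input is accepted. Steps~1 and~4 give (C1), and steps~1 and~2 give (C2).
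\end{IEEEproof}

\subsection{Construction}

Fix a program as in Lemma~\ref{lem:source}. Use one cell for each register, one \emph{counter cell} for each gate, and one cell $\mu$. For each instruction of the $i$th gate, whose control set we denote by $C_i$, define a generator $s$ as follows.
\begin{itemize}
\item The vector $v_s$ equals the tested assignment on $C_i$, equals $+1$ on counter cell $i$ and $-1$ on all other counter cells, and equals $3-|C_i|$ on $\mu$. Its other entries are zero.
\item The diagonal matrix $\sigma_s$ negates the registers named by the instruction, and the counter cells $i$ and $i+1$ (modulo $\ell$).
\end{itemize}
Let $S_0$ be the set of these generators. Each has $\|v_s\|_1=w:=\ell+3$. To obtain $S$, add for every cell $i$ the translation $e_i$ and the linear map that negates cell $i$.

The pair $(S,1)$ is admissible, all orbits are singletons, and
\[
G_m\cong D_{m_1}\times\cdots\times D_{m_d}.
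\]
All instructions of a gate give the same absolute values $|(v_s)_i|$. Let $p_i$ be the sum of these values over the $\ell$ gates. Then $p_i$ is polynomially bounded, and it is positive by (C1).

\subsection{Completeness and Soundness}

An exact step over $S_0$ begins and ends with $x_\mu=+1$. It requires exactly one counter cell to be positive, executes the corresponding gate, and passes the positive sign to the next counter cell. Thus the walks of exact steps over $S_0$ are precisely the executions of the program.

\begin{lemma}[Completeness]\label{lem:dc}
If the program loops, some cycle over $S$ is balanced for $p$ and has mean gain $w$.
\end{lemma}

\begin{IEEEproof}
An infinite execution contains a cycle of exact steps. The counter returns to its initial position, so this cycle executes every gate the same number $N$ of times. It collects gain $Np_i$ in cell $i$, and each of its steps gains $w$.
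\end{IEEEproof}

\begin{lemma}[Soundness]\label{lem:ds}
If the program does not loop, every cycle over $S^\pm$ has mean gain at most $w-2^{-d}$.
\end{lemma}

\begin{IEEEproof}
Gains are integers not exceeding $w$, and a cycle has at most $2^d$ steps. A cycle with larger mean gain therefore gains $w$ in every step. The added generators gain at most one, so the cycle consists of exact steps over $S_0^\pm$. By Lemma~\ref{lem:mirror}, there is a cycle of exact steps over $S_0$. Repeating it gives an infinite execution.
\end{IEEEproof}

\begin{restatement}{Theorems~\ref{thm:main}(ii) and~\ref{thm:gap} (dihedral case)}
For direct products of dihedral groups, $\GAP$ is PSPACE-hard, and $\DIAM$ and $\DIAM^+$ are PSPACE-complete.
\end{restatement}

\begin{IEEEproof}
By Lemmas~\ref{lem:source}, \ref{lem:dc}, and~\ref{lem:ds}, Proposition~\ref{prop:transfer} applies with $q=1$, $\lambda_0=w$, and $\eta=2^{-d}$. Membership was shown in Section~\ref{sec:prelim}.
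\end{IEEEproof}

\section{PSPACE-Completeness for Two Generators}\label{sec:two}

We now use one generator $a$ that rotates a collection of cyclic tracks, and one generator $b$ that also executes an instruction. The current rotation determines which instruction this is. The generator $b$ gains slightly more than $a$, so the best cycles execute as many instructions as possible. We must show that no unintended use of $b$ does as well as an infinite execution of the program.

\subsection{Spacing the Instructions}

Fix a program as in Lemma~\ref{lem:source}. Number its instructions $1,\ldots,J$ in the order of their gates. With $A=4J^2$, set
\[
t_j=j+Aj^2+A^2j^3,\qquad P=\{t_1,\ldots,t_J\},\qquad o=3t_J,\qquad R=8t_J.
\]
We regard $P$ as a subset of $\Z_R$.

\begin{lemma}\label{lem:sidon}
\leavevmode
\begin{enumerate}
\item[(i)] A sum of three elements of $P$ determines the multiset of its summands, and so does a sum of two.
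\item[(ii)] If $U\subseteq\Z_R$ and $U-U\subseteq P-P$, then $U$ lies in a translate of $P$ or of $-P$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) A sum of three elements is smaller than $R$. Its expansion in base $A$ gives the first three power sums of the three indices, since the first two are smaller than $A$. By Newton's identities, these determine the indices. For two summands, add $t_1$.

(ii) We may assume that $0\in U$. Write each nonzero element of $U$ as $t_i-t_j$ with $i\ne j$. For two such elements $t_i-t_j$ and $t_{i'}-t_{j'}$, their difference has the form $t_e-t_f$. By~(i), the multisets $\{i,j',f\}$ and $\{i',j,e\}$ coincide. If $i\ne i'$ and $j\ne j'$, then the first has at least two entries outside $\{i',j\}$, whereas the second has at most one. So any two of the pairs $(i,j)$ agree in some coordinate. It follows that all have the same first coordinate $i$, or all have the same second coordinate $j$. Hence $U\subseteq t_i-P$ or $U\subseteq P-t_j$.
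\end{IEEEproof}

\subsection{A Cyclic Construction}

The cells are $\mu$ and the cells of several \emph{tracks}. Each track has $R$ cells, indexed by \emph{offsets} in $\Z_R$. We list the tracks, together with the cells that $b$ tests and negates.
\begin{enumerate}
\item There is a \emph{register track} for each register $r$. If instruction $j$ tests $r$, then $b$ tests offset $o-t_j$ for the same value. If instruction $j$ negates $r$, then $b$ negates offset $o-t_j$.
\item There is a \emph{lock track} for each $\delta\in\Z_R\setminus(P-P)$. On it, $b$ tests offset $\delta$ for $-1$.
\item There are one or two \emph{spare tracks}, so that the total number $\kappa$ of tracks is even. On the first, $b$ negates offset $o$. It also negates offset $o+1$ if this is needed to make the total number of negated cells odd.
\end{enumerate}
In addition, $b$ tests $\mu$ and offset $0$ of every track for $+1$. No cell is tested twice, and no cell is both tested and negated.

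Let $\sigma_a$ fix $\mu$ and move the content of offset $i+1$ to offset $i$ on every track. Let $\theta$ be the diagonal matrix that performs the negations. Let $\pi$ cyclically permute the $\kappa+1$ cells consisting of $\mu$ and the cells at offset $0$. Set $\sigma_b=\sigma_a\theta\pi$.

Let $y\in\{0,\pm1\}^d$ list the tested values. Let $W\ge2^d$ be the product of the first $d$ primes, and put
\[
w=W\|y\|_1,\qquad v_a=we_\mu,\qquad v_b=Wy+e_\mu,\qquad S=\{a,b\}.
\]
An exact $a$-step gains $w$, and an exact $b$-step gains $w+1$. Any step over $S^\pm$ that is not exact gains at most $w+1-2W$.

In an exact $b$-step, all cells moved by $\pi$ hold $+1$. So $\pi$ has no effect on such steps, and the hypothesis of Lemma~\ref{lem:mirror} holds with $S_0=S$. The only purpose of $\pi$ is to enlarge $H$.

\begin{lemma}\label{lem:adm}
The group $H$ has a single orbit, and $(S,Rw)$ is admissible.
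\end{lemma}

\begin{IEEEproof}
The matrices $\theta$ and $\pi$ act on disjoint sets of cells and have the coprime orders $2$ and $\kappa+1$. Since $\theta\pi\in H$, both lie in $H$. Together, $\sigma_a$ and $\pi$ act transitively.

Only one track has a negated cell at offset $o$. Hence some conjugate $\theta'$ of $\theta$ by a power of $\sigma_a$ negates exactly one of the cells moved by $\pi$. The commutator of $\theta'$ and $\pi$ negates exactly two cells, which are consecutive on the cycle of $\pi$. Conjugating by powers of $\pi$ and taking products, we can negate $\mu$ together with any one cell at offset $0$. Conjugating by powers of $\sigma_a$, we can negate $\mu$ together with any one other cell. Thus $H$ contains all sign changes of an even number of cells. Since $\theta$ negates an odd number of cells, (A1) follows.

The word $a^R$ is the translation $Rwe_\mu$. Conjugating it by a word of length less than $K$ whose linear part maps $e_\mu$ to $e_i$ gives $Rwe_i$. This uses at most $R+2K\le3K$ letters, which proves (A2).
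\end{IEEEproof}

\subsection{Completeness and Soundness}

Consider a walk of exact steps over $S$. Number its steps from zero, and call the number of a step modulo $R$ its \emph{phase}. We view the tracks as stationary: during a step of phase $u$, offset $i$ refers to \emph{location} $u+i$. The contents of the locations then change only through the negations made by $b$. A \emph{revolution} consists of $R$ consecutive steps starting at phase zero.

Location $o$ of a register track will hold the register. At phase $t_l$, the offset $o-t_j$ refers to location $o+t_l-t_j$, which equals $o$ exactly when $j=l$. Therefore,
\begin{equation}\label{eq:execute}
\text{on the locations $o$, a $b$-step of phase $t_l$ tests and negates as instruction $l$ does.}
\end{equation}
Set $\lambda_0=w+\ell/R$.

\begin{lemma}[Completeness]\label{lem:tc}
If the program loops, some cycle over $S$ has mean gain at least $\lambda_0$.
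\end{lemma}

\begin{IEEEproof}
Take an infinite execution. In each revolution, apply $b$ at the phases $t_l$ of the $\ell$ instructions executed in the corresponding round, and apply $a$ at all other phases. Choose the initial tape as follows.
\begin{itemize}
\item The cell $\mu$ and the locations in $P$ on every track hold $+1$.
\item On lock track $\delta$, the locations in $P+\delta$ hold $-1$.
\item On the track of register $r$, location $o$ holds the initial value of $r$. For every instruction $j$ that tests $r$ and every $l\ne j$, location $o+t_l-t_j$ holds the value tested by $j$.
\end{itemize}
The remaining locations are arbitrary.

These prescriptions are consistent. The set $P$ is disjoint from $P+\delta$ and from $o+(P-P)$. By Lemma~\ref{lem:sidon}(i), a location $o+t_l-t_j$ with $l\ne j$ determines the pair $(l,j)$.

The only prescribed locations that are ever negated are the register locations $o$. Indeed, nothing is negated on a lock track, and the locations negated on other tracks lie outside $P$. A location $o+t_l-t_j$ with $l\ne j$ is negated on the track of $r$ only if instruction $j$ negates $r$. In that case $j$ does not test $r$, so the location was not prescribed.

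By~\eqref{eq:execute}, all steps are therefore exact. Each revolution gains $Rw+\ell$. Some tape occurs at the start of two different revolutions, which gives a closed walk of mean gain $\lambda_0$. One of the cycles into which it splits has mean gain at least $\lambda_0$.
\end{IEEEproof}

\begin{lemma}[Soundness]\label{lem:ts}
If the program does not loop, every cycle over $S^\pm$ has mean gain at most $\lambda_0-1/(R2^d)$.
\end{lemma}

\begin{IEEEproof}
Let the cycle have length $L\le2^d$. If one of its steps is not exact, its gain is at most $(w+1)L-2W<wL$,and the claim follows. Otherwise, by Lemma~\ref{lem:mirror}, we may assume that it is a cycle of exact steps over $S$. If $N$ of its steps are $b$-steps, its mean gain is $w+N/L$. It suffices to prove $N/L<\ell/R$, since the difference is then at least $1/(RL)$.

Repeat the cycle forever, and let $U$ be the set of phases of its $b$-steps. Suppose that $u,u+\delta\in U$ with $\delta\notin P-P$. On lock track $\delta$, location $u+\delta$ is tested for $-1$ at phase $u$ and for $+1$ at phase $u+\delta$. This is impossible, because lock tracks never change. Hence $U-U\subseteq P-P$. By Lemma~\ref{lem:sidon}(ii), after moving the starting point of the periodic walk we have $U\subseteq P$ or $U\subseteq-P$.

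\emph{Case $U\subseteq P$.} By~\eqref{eq:execute}, the $b$-steps execute instructions on the locations $o$, in their given order within each revolution. The instructions of a gate are numbered consecutively, test its controls for different assignments, and do not negate those controls. So at most one instruction per gate is executed in each revolution. The walk has period $LR$, and one period consists of $L$ revolutions containing $NR$ steps of type $b$. If $N/L\ge\ell/R$, then every gate is executed in every revolution, and the program loops. Thus $N/L<\ell/R$.

\emph{Case $U\subseteq-P$.} Say that instructions $j$ and $l$ \emph{conflict} if they test some register $r$ for opposite values. Neither of them then negates $r$. Consider location $o-t_j-t_l$ on the track of $r$. It is tested at phase $-t_l$ for the value required by $j$, and at phase $-t_j$ for the value required by $l$. A $b$-step of phase $-t_{l'}$ can negate this location only through an instruction $j'$ that negates $r$ and satisfies $t_{j'}+t_{l'}=t_j+t_l$. By Lemma~\ref{lem:sidon}(i), this forces $j'\in\{j,l\}$, which is impossible. The location is therefore constant, and $U$ cannot contain both $-t_j$ and $-t_l$.

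Any two instructions of one gate conflict, and so do the two assertions in (C2). Hence $|U|\le\ell-1$. Each phase occurs once per revolution, so $N/L\le(\ell-1)/R$.
\end{IEEEproof}

\begin{restatement}{Theorems~\ref{thm:main}(iii) and~\ref{thm:gap} (two generators)}
For two generators, $\GAP$ is PSPACE-hard, and $\DIAM$ and $\DIAM^+$ are PSPACE-complete.
\end{restatement}

\begin{IEEEproof}
The numbers $R$ and $d$ are polynomial in the size of the program, and $W$ has polynomially many bits. Take $q=Rw$, $p=(1,\ldots,1)$, and $\eta=1/(R2^d)$. Since $W$ is a product of distinct, polynomially bounded primes, the prime-power divisors of $q=R\|y\|_1W$ are polynomially bounded. By Lemma~\ref{lem:adm}, the pair $(S,q)$ is admissible and every cycle is balanced. Lemmas~\ref{lem:source}, \ref{lem:tc}, and~\ref{lem:ts} supply the remaining hypotheses of Proposition~\ref{prop:transfer}. Membership was shown in Section~\ref{sec:prelim}.
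\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

The diameter of a permutation group is as hard to compute as the length of a single element. Both problems of Even and Goldreich are PSPACE-complete for binary thresholds, already with two generators. For the diameter, the step from $\PiP$ to PSPACE also occurs between abelian and metabelian groups.

Three questions remain. The groups in Theorem~\ref{thm:main}(ii) are not nilpotent, and we do not know the complexity of the problem for nilpotent groups. We also do not know whether hardness holds for metabelian groups with two generators, since parts~(ii) and~(iii) use different constructions. Finally, the gap in Theorem~\ref{thm:gap} is large in absolute terms but exponentially small relative to the diameter. It would be interesting to determine whether approximation within a fixed factor greater than one lies in the polynomial hierarchy.

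\end{document}
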